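\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relx}{relax}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
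\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\e}{\bm{e}}
\newcommand{\g}{\bm{g}}
\newcommand{\w}{\bm{w}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\gd}{\bm{\delta}}
\newcommand{\gz}{\bm{\zeta}}
\newcommand{\ones}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}

\title{Compact Convex Hulls of M-Matrix Quadratics\\ with Nonnegative and Indicator Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

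\begin{document}
\maketitle

\begin{abstract}
Sparse estimation of nonnegative signals on graphs leads to convex quadratic problems whose Hessian is an M-matrix and whose variables are switched on and off by indicators. Compact descriptions of the closed convex hull of the associated epigraph have been available for separable functions and for bounded dimension or rank. We give such a description for every M-matrix of order $d$, under arbitrary strong hierarchy constraints on the indicators. It consists of one semidefinite constraint of order $2d+1$ and $O(d^2)$ linear constraints. More generally, we prove that the Shor relaxation with first-level reformulation-linearization inequalities is exact for every submodular quadratic in nonnegative and binary variables. The proof is an explicit polynomial identity built from the minimizers along a chain of supports. The same tools give a compact hull for conic quadratic sets with indicators, and a compact linear program when the data are nonnegative. The sign condition is sharp: a single positive pair of off-diagonal entries makes the problem NP-hard and can force every semidefinite formulation of the hull to have superpolynomial size.

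\medskip
\noindent\textbf{Keywords:} Mixed-integer quadratic optimization, indicator variables, M-matrix, submodularity, semidefinite programming, convex hull
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the mixed-binary quadratic problem
\begin{align}\label{eq:problem}
\min_{\x,\z}\left\{\x^\top\bQ\x-2\va^\top\x+\vc^\top\z:~(\x,\z)\in\R^d_+\times\cZ,~x_i(1-z_i)=0,~\forall i\in[d]\right\}.
\end{align}
Here $\bQ$ is an \emph{M-matrix}, by which we mean a symmetric positive semidefinite matrix with nonpositive off-diagonal entries. Positive definite M-matrices are also called \emph{Stieltjes} matrices. The set $\cZ\subseteq\{0,1\}^d$ is defined by a possibly empty list of strong hierarchy constraints $z_k\le z_l$ \cite{bien}.

The standard example is the estimation of a sparse and smooth signal on a weighted graph from observations $\vb$. Its objective is $\sum_i(x_i-b_i)^2+\sum_{i,j}w_{ij}(x_i-x_j)^2$ plus a price for each nonzero entry \cite{agh-signal,hgp,lagk}. M-matrices also appear in image segmentation, in portfolio problems with transaction costs, and as summands of general Hessians \cite{ag-m}. In such models, the strongest convex relaxation that the quadratic and its indicators can contribute is the closed convex hull of
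\begin{align}\label{eq:S}
\cS:=\left\{(\tau,\x,\z)\in\R\times\R^d_+\times\cZ:~\x^\top\bQ\x\le\tau,~x_i(1-z_i)=0,~\forall i\in[d]\right\}.
\end{align}

The usual way to approach $\cl\conv(\cS)$ is to split the quadratic into simple terms and convexify each term. Separable terms are handled by the perspective reformulation \cite{fg,gl}. Rank-one terms are treated in \cite{ag-rank,ag-super,wgk} and terms of bounded rank in \cite{hg}. Shafiee and K{\i}l{\i}n\c{c}-Karzan \cite{skk}, whose work is our starting point, convexify separable and rank-one functions in the simultaneous presence of sign constraints and combinatorial constraints. Each summand of the graph objective above is covered by these results. Convexifying the summands one at a time, however, does not in general convexify their sum.

The study of the whole M-matrix quadratic was begun by Atamt\"urk and G\'omez \cite{ag-m}. They reduce \eqref{eq:problem} to submodular minimization when $\va\ge\zero$, and they derive convex hulls for two variables. Further bivariate hulls are given in \cite{agh-signal,dk,hga-2x2}. Han, G\'omez and Pang \cite{hgp} establish polynomial solvability for general convex submodular objectives, but their argument does not produce a compact formulation. For two switching variables with upper bounds, Anstreicher and Burer \cite{ab} conjectured that the Shor relaxation \cite{shor} with inequalities from the reformulation-linearization technique (RLT) \cite{sa} is exact. This was recently proved by Zhang, Ouyang and Yang \cite{zoy}.

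A parallel line of work drops the sign constraints. Wei et al.\ \cite{wagk} express the hull through one semidefinite constraint and a polytope with exponentially many vertices. Compact formulations are known for tridiagonal matrices \cite{lfgk} and for certain low-rank and tree structures \cite{choi}. For banded matrices, there are formulations that are exact with high probability over the data \cite{fattahi}. The result closest to ours is that of Liu et al.\ \cite{lagk}. For an arbitrary Stieltjes matrix they give a semidefinite relaxation with a block of linear inequalities for each of the $d!$ permutations, and they show that it is exact when all entries of $\va$ have the same sign. To our knowledge, no exact formulation of polynomial size was known for general M-matrices, even for such objectives.

In this paper we show that one round of linearization already gives the convex hull in every dimension. For a Stieltjes matrix $\bQ$, a point $(\tau,\x,\z)\in\R\times\R^d_+\times\conv(\cZ)$ belongs to $\cl\conv(\cS)$ if and only if there are matrices $\bX,\bU,\bZ$ with
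\begin{align}\label{eq:headline}
\begin{bmatrix}1&\x^\top&\z^\top\\ \x&\bX&\bU\\ \z&\bU^\top&\bZ\end{bmatrix}\succeq0,\quad
\diag(\bU)=\x,\quad \diag(\bZ)=\z,\quad \bU\le\x\ones^\top,\quad \langle\bQ,\bX\rangle\le\tau.
\end{align}
Every constraint in \eqref{eq:headline} is standard, and our contribution is that nothing else is needed. Without the inequalities $\bU\le\x\ones^\top$, the Shor relaxation is only as strong as the best perspective relaxation \cite{hga-shor}. These $d^2$ inequalities therefore close the entire remaining gap. The results are arranged as follows.

\begin{itemize}[label=$\diamond$]
\item Section~\ref{sec:tools} treats quadratics that are submodular jointly in the continuous and binary variables. Lemma~\ref{lem:chain} describes how the continuous minimizer moves along a chain of supports, and Proposition~\ref{prop:identity} turns this into a polynomial identity. Theorem~\ref{thm:exact} concludes that one semidefinite relaxation, whose feasible set does not depend on the objective, is exact for all of these quadratics.

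\item Section~\ref{sec:applications} derives three compact formulations.
\begin{itemize}
\item Theorem~\ref{thm:hull} describes $\cl\conv(\cS)$ for every M-matrix, including singular ones such as graph Laplacians.
\item Theorem~\ref{thm:conic} describes the hull when the quadratic is replaced by $\sqrt{\sigma^2+\x^\top\bQ\x}$ with $\bQ$ Stieltjes. G\'omez \cite{gomez} found this hull for diagonal $\bQ$.
\item Theorem~\ref{thm:lp} shows that, for $\bQ$ Stieltjes and $\va\ge\zero$, problem \eqref{eq:problem} is a linear program of size $O(d^2)$, with or without the sign constraints. This is the setting in which \cite{lagk} uses a semidefinite program with exponentially many inequalities.
\end{itemize}

\item Section~\ref{sec:lower} shows that the hypotheses cannot be dropped. By Theorem~\ref{thm:lower}, semidefinite formulations of polynomial size cease to exist if we allow one positive off-diagonal pair, the matrix $\bI+\ones\ones^\top$, or one cardinality constraint.
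\end{itemize}

We do not obtain a compact description of the full hull when the variables carrying indicators are free in sign. For that set, our positive result is limited to the objectives in Theorem~\ref{thm:lp}.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$. Vectors and matrices are bold, $\e_k$ is the $k$th unit vector, and $\zero$ and $\ones$ are the all-zero and all-one vectors. Inequalities, absolute values and ceilings of vectors and matrices are entrywise. The symbols $\succeq$ and $\succ$ refer to the semidefinite order, $\langle\bQ,\bX\rangle=\tr(\bQ\bX)$, and $\|\cdot\|$ is the Euclidean norm. The closed convex hull of a set is denoted by $\cl\conv(\cdot)$. The polytope $\relx(\cZ)$ is obtained from $\cZ$ by replacing $\{0,1\}$ with $[0,1]$.

\section{Technical Tools}\label{sec:tools}

We work in a model slightly more general than \eqref{eq:problem}, with $d$ continuous and $m$ binary variables. Fix sets $\cI\subseteq[d]$, $\cL\subseteq\cI\times[m]$ and $\cA\subseteq[m]\times[m]$, which record the sign, indicator and hierarchy constraints. Define
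\begin{align*}
\cX&:=\{\x\in\R^d:~x_i\ge0,~\forall i\in\cI\},\\
\cX(\z)&:=\{\x\in\cX:~x_i(1-z_k)=0,~\forall(i,k)\in\cL\}\qquad\text{for }\z\in\{0,1\}^m,\\
\cZ&:=\{\z\in\{0,1\}^m:~z_k\le z_l,~\forall(k,l)\in\cA\},\\
\cF&:=\{(\x,\z):~\z\in\cZ,~\x\in\cX(\z)\}.
\end{align*}
Thus one indicator may govern a group of variables, and a variable without indicators may be free. The \emph{standard case} \eqref{eq:problem} has $m=d$, $\cI=[d]$ and $\cL=\{(i,i):i\in[d]\}$.

A \emph{submodular quadratic} is a polynomial
\begin{align}\label{eq:f}
f(\x,\z)=\x^\top\bQ\x-2\x^\top(\va+\bB\z)-\z^\top\bC\z+\vc^\top\z+\gamma,
\end{align}
where $\bQ$ and $\bC$ are symmetric, $Q_{ij}\le0$ for $i\ne j$, $\bB\ge0$, and $C_{kl}\ge0$ for $k\neq l$. There is no condition on $\va$, $\vc$ or $\gamma$.

\subsection{Minimizers along a chain}

Let $\gz^0:=\zero$ and $\gz^k:=\e_1+\dots+\e_k$ for $k\in[m]$. These $m+1$ points are affinely independent. Given scalars or vectors $y_0,\dots,y_m$, we write
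\[
\hat y(\z):=y_0+\sum_{k\in[m]}z_k\,(y_k-y_{k-1})
\]
for the unique affine map with $\hat y(\gz^k)=y_k$ for all $k$.

We will use the decomposition into level sets that underlies the Lov\'asz extension \cite{lovasz}. Given $\bar\z\in\relx(\cZ)$, relabel the binary variables so that $\bar z_1\ge\dots\ge\bar z_m$. Put $\lambda_k:=\bar z_k-\bar z_{k+1}$ for $k=0,\dots,m$, where $\bar z_0:=1$ and $\bar z_{m+1}:=0$. Then
\begin{align}\label{eq:level}
\lambda_k\ge0,\qquad\sum_{k=0}^m\lambda_k=1,\qquad\bar\z=\sum_{k=0}^m\lambda_k\gz^k,\qquad\text{and}\qquad\gz^k\in\cZ\text{ whenever }\lambda_k>0.
\end{align}
For the last claim, note that $\zero,\ones\in\cZ$. If $0<k<m$ and $\lambda_k>0$, then $\gz^k$ is the incidence vector of $\{l:\bar z_l\ge\bar z_k\}$, so it inherits the hierarchy constraints from $\bar\z$. In particular, $\relx(\cZ)=\conv(\cZ)$.

Now let $f$ be a submodular quadratic with $\bQ\succ0$. For $k=0,\dots,m$, let $\x^k$ be the unique minimizer of $f(\cdot,\gz^k)$ over $\cX(\gz^k)$, whether or not $\gz^k\in\cZ$. Define its value and residual by
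\[
v_k:=f(\x^k,\gz^k),\qquad\vr^k:=\va+\bB\gz^k-\bQ\x^k.
\]
For $k\in[m]$, define the increments
\[
\gd^k:=\x^k-\x^{k-1},\qquad\g^k:=\vr^k-\vr^{k-1}=\bB\e_k-\bQ\gd^k.
\]
Call an index $i\in[d]$ \emph{open at step $k$} if $(i,l)\in\cL$ implies $l\le k$. An open index stays open, indices outside $\cI$ are always open, and every index is open at step $m$. The gradient of $f(\cdot,\gz^k)$ at $\x^k$ is $-2\vr^k$, so the optimality conditions give
\begin{align}\label{eq:kkt}
\begin{array}{ll}
x^k_i=0&\text{if $i$ is not open at step $k$},\\[0.3ex]
r^k_i\le0&\text{if $i$ is open at step $k$},\\[0.3ex]
r^k_i=0&\text{if $i\notin\cI$ or $x^k_i>0$}.
\end{array}
\end{align}
Consequently, $(\x^k)^\top\vr^k=0$.

\begin{lemma}\label{lem:chain}
Let $f$ be a submodular quadratic with $\bQ\succ0$. For every $k\in[m]$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\gd^k\ge\zero$.
\item $g^k_i=0$ if $i\notin\cI$ or $x^{k-1}_i>0$.
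\item $g^k_i\ge0$ if $(i,k)\notin\cL$.
\item $(\gd^l)^\top\bQ\gd^k=(\gd^l)^\top\bB\e_k\ge0$ for $1\le l<k$.
\end{enumerate}
\end{lemma}

Assertion (i) is an instance of the monotonicity theorem of Topkis \cite{topkis}; see also \cite{cv}. When $\bB=0$, assertion (iv) says that the increments are $\bQ$-orthogonal. In the standard case with $\va\ge\zero$, this is the Cholesky structure observed in \cite{lagk}. The orthogonality persists for arbitrary $\va$, even though sign constraints may then bind, because a variable that has left its bound never returns to it.

\begin{proof}
(i) Write $\gd^k=\bm p-\bm n$ with $\bm p,\bm n\ge\zero$ of disjoint supports. If $n_i>0$, then $i\notin\cI$ or $x^{k-1}_i>x^k_i\ge0$. In both cases $i$ is open at steps $k-1$ and $k$, and \eqref{eq:kkt} gives $r^{k-1}_i=0\ge r^k_i$. Hence $(\bQ\gd^k)_i=B_{ik}-g^k_i\ge0$. It follows that
\[
0\le\bm n^\top\bQ\gd^k=\bm n^\top\bQ\bm p-\bm n^\top\bQ\bm n\le-\bm n^\top\bQ\bm n,
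\]
because $\bm n^\top\bQ\bm p$ involves only off-diagonal entries of $\bQ$. As $\bQ\succ0$, we get $\bm n=\zero$.

(ii) By (i), $x^{k-1}_i>0$ implies $x^k_i>0$. So in both cases $r^{k-1}_i=r^k_i=0$ by \eqref{eq:kkt}.

(iii) By (ii) we may assume $i\in\cI$. If $\delta^k_i=0$, then $(\bQ\gd^k)_i\le0$ by (i), and so $g^k_i\ge0$. If $\delta^k_i>0$, then $x^k_i>0$, so $i$ is open at step $k$ and $r^k_i=0$. Since $(i,k)\notin\cL$, the index $i$ is already open at step $k-1$. Therefore $g^k_i=-r^{k-1}_i\ge0$.

(iv) If $\delta^l_i\neq0$, then by (i) either $i\notin\cI$ or $x^{k-1}_i\ge x^l_i>0$. By (ii), $(\gd^l)^\top\g^k=0$, which is the stated equality. The inequality follows from (i) and $\bB\ge0$.
\end{proof}

\subsection{An exact semidefinite relaxation}

Let $\K$ be the convex cone of positive semidefinite matrices
\begin{align}\label{eq:W}
\bW=\begin{bmatrix}\mu&\x^\top&\z^\top\\ \x&\bX&\bU\\ \z&\bU^\top&\bZ\end{bmatrix}
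\end{align}
of order $1+d+m$ whose blocks satisfy
\begin{subequations}\label{eq:lin}
\begin{align}
&x_i\ge0,\quad U_{ik}\le x_i,&&\forall i\in\cI,~k\in[m],\label{eq:lin:a}\\
&U_{ik}=x_i,&&\forall(i,k)\in\cL,\label{eq:lin:b}\\
&Z_{kk}=z_k,&&\forall k\in[m],\label{eq:lin:c}\\
&Z_{lk}\le z_k,&&\forall k,l\in[m].\label{eq:lin:d}
\end{align}
\end{subequations}
The Shor--RLT relaxation of $\cF$ is
\[
\cW:=\{\bW\in\K:~\mu=1,~\z\in\relx(\cZ)\}.
\]
It contains the outer product of the vector $(1,\x,\z)$ with itself for every $(\x,\z)\in\cF$.

For a polynomial $p(\x,\z)$ of degree at most two, let $p[\bW]$ be its linearization. It is obtained by replacing $1,\x,\z,\x\x^\top,\x\z^\top,\z\z^\top$ with the blocks $\mu,\x,\z,\bX,\bU,\bZ$ of $\bW$. The map $p\mapsto p[\bW]$ is linear, and $p[\bW]\ge0$ if $p$ is a sum of squares of affine functions and $\bW\succeq0$.

The next identity is the main step of the paper. It completes the square around the affine interpolant $\hat\x(\z)$ of the minimizers $\x^0,\dots,\x^m$.

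\begin{proposition}\label{prop:identity}
Let $f$ be a submodular quadratic with $\bQ\succ0$, and put $P_{lk}:=(\gd^l)^\top\bQ\gd^k+C_{lk}$. Then, as polynomials in $(\x,\z)$,
\begin{align}\label{eq:identity}
\begin{split}
f(\x,\z)-\hat v(\z)={}&(\x-\hat\x(\z))^\top\bQ\,(\x-\hat\x(\z))-2\x^\top\vr^m+2\sum_{k\in[m]}\sum_{i\in[d]}g^k_i\,x_i(1-z_k)\\
&+\sum_{k\in[m]}P_{kk}\,z_k(1-z_k)+2\sum_{l<k}P_{lk}\,z_k(1-z_l).
\end{split}
\end{align}
Moreover, $f[\bW]\ge\hat v[\bW]$ for every $\bW\in\K$. If $\bB=0$ and $\bC=0$, this inequality does not require \eqref{eq:lin:d}.
\end{proposition}

\begin{proof}
The affine maps $\va+\bB\z$ and $\bQ\hat\x(\z)+\hat\vr(\z)$ agree at $\gz^0,\dots,\gz^m$, so they are equal. Substituting into \eqref{eq:f} gives
\begin{align}\label{eq:square}
f(\x,\z)=(\x-\hat\x(\z))^\top\bQ\,(\x-\hat\x(\z))-2\x^\top\hat\vr(\z)+p(\z),
\end{align}
where $p(\z):=-\hat\x(\z)^\top\bQ\hat\x(\z)-\z^\top\bC\z+\vc^\top\z+\gamma$. Since $\hat\vr(\z)=\vr^m-\sum_k(1-z_k)\g^k$, the first two terms of \eqref{eq:square} form the first line of the right-hand side of \eqref{eq:identity}.

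Let $q(\z)$ denote the second line of \eqref{eq:identity}. Both $p$ and $q$ have quadratic part $-\z^\top\bP\z$, so $p-q$ is affine. Every term of $q$ vanishes at every $\gz^k$. Evaluating \eqref{eq:square} at $(\x^k,\gz^k)$ and using $(\x^k)^\top\vr^k=0$ gives $p(\gz^k)=v_k$. Hence $p-q=\hat v$, which proves \eqref{eq:identity}.

Now linearize the five terms on the right-hand side of \eqref{eq:identity} at $\bW\in\K$. The first is a sum of squares, so it is nonnegative. The second is nonnegative by \eqref{eq:lin:a}, because \eqref{eq:kkt} gives $\vr^m\le\zero$ and $r^m_i=0$ for $i\notin\cI$. The third becomes a sum of terms $2g^k_i(x_i-U_{ik})$. Such a term is zero if $i\notin\cI$, by Lemma~\ref{lem:chain}(ii), and it is zero if $(i,k)\in\cL$, by \eqref{eq:lin:b}. Otherwise it is nonnegative by Lemma~\ref{lem:chain}(iii) and \eqref{eq:lin:a}. The fourth term is zero by \eqref{eq:lin:c}. The fifth is nonnegative by \eqref{eq:lin:d}, since $P_{lk}\ge0$ for $l<k$ by Lemma~\ref{lem:chain}(iv). If $\bB=0$ and $\bC=0$, then these $P_{lk}$ are zero.
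\end{proof}

\begin{theorem}\label{thm:exact}
For every submodular quadratic $f$,
\[
\inf\{f(\x,\z):~(\x,\z)\in\cF\}=\inf\{f[\bW]:~\bW\in\cW\}.
\]
If the right-hand side is attained at a matrix with first column $(1,\bar\x,\bar\z)$, then fixing $\z=\lceil\bar\z\rceil$ does not change the left-hand side. If $\bB=0$ and $\bC=0$, the constraints \eqref{eq:lin:d} may be omitted from $\cW$.
\end{theorem}

\begin{proof}
The rank-one matrices in $\cW$ show that the right-hand side is at most the left-hand side. Suppose that $\y^\top\bQ\y<0$ for some $\y$. Then $|\y|^\top\bQ|\y|\le\y^\top\bQ\y<0$ and $(t|\y|,\ones)\in\cF$ for all $t\ge0$, so both sides are $-\infty$. We may therefore assume $\bQ\succeq0$.

Take $\bW\in\cW$ with first column $(1,\bar\x,\bar\z)$, and relabel the binary variables so that \eqref{eq:level} holds. For $\varepsilon>0$, apply Proposition~\ref{prop:identity} to $f+\varepsilon\|\x\|^2$, and denote its chain values by $v_k$. As $\mu=1$, we obtain
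\[
f[\bW]+\varepsilon\tr(\bX)\ge\hat v(\bar\z)=\sum_{k=0}^m\lambda_kv_k\ge\sum_{k:\,\lambda_k>0}\lambda_k\inf_{\x\in\cX(\gz^k)}f(\x,\gz^k)\ge\inf_{\cF}f.
\]
Letting $\varepsilon\downarrow0$ proves the equality. If $\bW$ is optimal, the same inequalities show that $\inf_{\x\in\cX(\gz^k)}f(\x,\gz^k)=\inf_\cF f$ whenever $\lambda_k>0$. The vector $\lceil\bar\z\rceil$ is one of these $\gz^k$.
\end{proof}

\begin{remark}
Without continuous variables, Theorem~\ref{thm:exact} follows from the classical exactness of the linearization of submodular binary quadratics; see \cite{padberg}. Without binary variables and with $\bQ\succeq0$, it is the exactness of the Shor relaxation for convex problems. Its content lies in the interaction of the two kinds of variables.

The absence of upper bounds matters. For submodular quadratics on $[0,1]^d$, the analogous relaxation is exact if the linear term is nonpositive \cite{kk} or if $d\le3$, but it can fail for $d=4$ \cite{bnw}; see also \cite{zw}. In our proof, an upper bound would invalidate Lemma~\ref{lem:chain}(ii).
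\end{remark}

\section{Applications}\label{sec:applications}

We now turn Theorem~\ref{thm:exact} and the tools behind it into formulations. In each subsection we state the formulation, relate it to earlier work, and then prove it.

\subsection{Quadratic functions}

In the general model, the set \eqref{eq:S} becomes
\[
\cS=\{(\tau,\x,\z)\in\R\times\cF:~\x^\top\bQ\x\le\tau\}.
\]

\begin{assumption}\label{asmp:quad}
The matrix $\bQ$ is an M-matrix, and $\bR$ is any matrix with $\bQ=\bR^\top\bR$.
\end{assumption}

\begin{theorem}\label{thm:hull}
Under Assumption~\ref{asmp:quad}, $\cl\conv(\cS)$ is the set of all $(\tau,\x,\z)\in\R\times\R^d\times\relx(\cZ)$ for which there exist $\bU,\bY,\bZ$ satisfying \eqref{eq:lin:a}--\eqref{eq:lin:c} and
\begin{align}\label{eq:factored}
\begin{bmatrix}1&(\bR\x)^\top&\z^\top\\ \bR\x&\bY&\bR\bU\\ \z&(\bR\bU)^\top&\bZ\end{bmatrix}\succeq0,\qquad\tr(\bY)\le\tau.
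\end{align}
If $\bQ\succ0$, then \eqref{eq:factored} may be replaced by $\bW\succeq0$ and $\langle\bQ,\bX\rangle\le\tau$, where $\bW$ is as in \eqref{eq:W} with $\mu=1$.
\end{theorem}

The last statement gives \eqref{eq:headline} in the standard case. Theorem~\ref{thm:hull} places no restriction on the dimension, rank or sparsity pattern of $\bQ$. If $\bm p_j^\top$ are the rows of $\bR$, it convexifies the entire sum $\sum_j(\bm p_j^\top\x)^2$, whereas \cite{ag-super,skk} convexify one summand. The hierarchy constraints enter only through $\z\in\relx(\cZ)$, so no auxiliary binary set has to be convexified. On the other hand, the rank-one results of \cite{skk} allow nonquadratic functions and coefficients of any sign pattern, which we do not.

\begin{example}
Consider the standard case with $d=2$ and $\bR=[1,\,-1]$. The first entry of $\bR\bU$ is $x_1-U_{21}\ge x_1-x_2$. When $x_1\ge x_2$, a $2\times2$ principal minor in \eqref{eq:factored} thus yields $\tau z_1\ge(x_1-x_2)^2$. Symmetrically, $\tau z_2\ge(x_1-x_2)^2$ when $x_2\ge x_1$. These are the inequalities found in \cite{ag-m} for a single edge.
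\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $\cP_R$ be the set defined with \eqref{eq:factored}. Let $\cP$ be the set defined with $\bW\succeq0$ and $\langle\bQ,\bX\rangle\le\tau$ instead. Both sets are convex. Rank-one matrices show that $\cS\subseteq\cP$, and the choice $\bY=\bR\bX\bR^\top$ shows that $\cP\subseteq\cP_R$. If $\bQ\succ0$, we may choose $\bR$ square and invertible, and then $\cP=\cP_R$. It therefore suffices to prove the following three claims.

\emph{The inclusion $\cP\subseteq\cl\conv(\cS)$.} Let $\alpha\tau-2\va^\top\x+\vc^\top\z+\gamma\ge0$ be valid for $\cS$. Then $\alpha\ge0$, so $f=\alpha\,\x^\top\bQ\x-2\va^\top\x+\vc^\top\z+\gamma$ is a submodular quadratic with $\bB=0$ and $\bC=0$. It is nonnegative on $\cF$. By Theorem~\ref{thm:exact}, every point of $\cP$ satisfies
\[
\alpha\tau-2\va^\top\x+\vc^\top\z+\gamma\ge f[\bW]\ge0.
\]
The claim follows because $\cl\conv(\cS)$ is the intersection of the closed halfspaces containing $\cS$.

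\emph{The inclusion $\cP_R\subseteq\cl(\cP)$.} Take a point of $\cP_R$ with its auxiliary matrices, and put $\bm\Sigma:=\left[\begin{smallmatrix}1&\z^\top\\ \z&\bZ\end{smallmatrix}\right]$. Suppose first that $\bm\Sigma\succ0$, and let $\bX:=[\x,\bU]\,\bm\Sigma^{-1}[\x,\bU]^\top$. By Schur complements, $\bW\succeq0$ and $\bY\succeq\bR\bX\bR^\top$. Hence $\langle\bQ,\bX\rangle\le\tau$, and the point lies in $\cP$.

In general, consider the solution in which $\tau,\x,\bU,\bY$ are zero, $\z=\frac12\ones$, and $\bZ=\frac14(\bI+\ones\ones^\top)$. It satisfies all constraints of $\cP_R$ and has $\bm\Sigma\succ0$. Mixing any feasible solution with an arbitrarily small multiple of this one reduces the claim to the first case.

\emph{The set $\cP_R$ is closed.} Consider a convergent sequence in $\cP_R$. The matrices in \eqref{eq:factored} are positive semidefinite with trace at most $1+\tau+m$, so they converge along a subsequence. The tuples $(\x,\z,\bR\bU,\bZ)$ for which $(\x,\z,\bU,\bZ)$ satisfies \eqref{eq:lin:a}--\eqref{eq:lin:c} and $\z\in\relx(\cZ)$ form a linear image of a polyhedron, which is closed. Hence the limit matrix again has the form \eqref{eq:factored} for a feasible $\bU$.
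\end{proof}

\begin{remark}
Because $\cW$ does not depend on the objective, it convexifies many functions at once. For submodular quadratics $f_1,\dots,f_J$,
\begin{align*}
&\cl\conv\{(\bm\tau,\x,\z)\in\R^J\times\cF:~f_j(\x,\z)\le\tau_j,~\forall j\}\\
&\qquad=\cl\{(\bm\tau,\x,\z):~\exists\,\bW\in\cW\text{ with first column }(1,\x,\z)\text{ and }f_j[\bW]\le\tau_j,~\forall j\}.
\end{align*}
Indeed, a valid inequality has nonnegative coefficients on $\bm\tau$, and nonnegative combinations of submodular quadratics are submodular. The first step of the preceding proof then applies unchanged. Similarly, for an arbitrary Hessian, optimizing over $\cW$ is at least as strong as writing the Hessian as a sum of M-matrices and a positive semidefinite remainder and convexifying each M-matrix term.
\end{remark}

\begin{remark}
The terms $\bB$ and $\bC$ in \eqref{eq:f} cover several common models. A penalty $|z_k-z_l|=z_k+z_l-2z_kz_l$, which favors contiguous supports, is submodular. A minimum level $x_i\ge\ell_iz_i$ with $\ell_i\ge0$ is handled in the standard case by substituting $x_i=\ell_iz_i+s_i$, where $s_i\ge0$ and $s_i(1-z_i)=0$. After replacing $s_iz_i$ by $s_i$, the function $\x^\top\bQ\x$ is a submodular quadratic in $(\bm s,\z)$.
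\end{remark}

\subsection{Conic quadratic functions}

Mean-risk objectives and chance constraints lead to the set
\[
\cC:=\left\{(\tau,\x,\z)\in\R\times\cF:~\sqrt{\sigma^2+\x^\top\bQ\x}\le\tau\right\}.
\]

\begin{assumption}\label{asmp:conic}
The matrix $\bQ$ is Stieltjes and $\sigma>0$.
\end{assumption}

\begin{theorem}\label{thm:conic}
Under Assumption~\ref{asmp:conic}, $\cl\conv(\cC)$ is the set of all $(\tau,\x,\z)\in\R\times\R^d\times\relx(\cZ)$ for which there exist $\bX,\bU,\bZ$, $\y\in\R^m$, $\vu\in\R^d$ and $\theta\in\R$ such that, with $\bm h:=(1,\vu,\z)$,
\begin{align}\label{eq:conic}
\bW:=\begin{bmatrix}\tau&\x^\top&\y^\top\\ \x&\bX&\bU\\ \y&\bU^\top&\bZ\end{bmatrix}\in\K,\qquad
\begin{bmatrix}\bW&\bm h\\ \bm h^\top&\theta\end{bmatrix}\succeq0,\qquad
\sigma^2\theta+\langle\bQ,\bX\rangle\le\tau.
\end{align}
\end{theorem}

In the condition $\bW\in\K$, the vector $\y$ takes the place of $\z$ in \eqref{eq:lin}. G\'omez \cite{gomez} describes this hull for diagonal $\bQ$ in the original variables, also by way of submodularity. Theorem~\ref{thm:conic} allows correlations and has polynomial size. It is not a formal consequence of Theorem~\ref{thm:hull}, since taking square roots does not commute with taking convex hulls.

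\begin{proof}[Proof of Theorem~\ref{thm:conic}]
Let $\cP$ be the convex set in the statement. For $(\tau,\x,\z)\in\cC$ we have $\tau\ge\sigma>0$. Taking the bordered matrix in \eqref{eq:conic} to be $\tau\bm p\bm p^\top$ with $\bm p=(1,\x/\tau,\z,1/\tau)$ shows that $\cC\subseteq\cP$.

The set $\cP$ is closed because the bordered matrix is bounded whenever $\tau$ is. Indeed, the last constraint in \eqref{eq:conic} bounds $\theta$ and $\bX$, while $Z_{kk}=y_k$ and $y_k^2\le\tau Z_{kk}$ give $Z_{kk}\le\tau$. Hence $\cl\conv(\cC)\subseteq\cP$.

For the converse, we show that every inequality $\alpha\tau-\va^\top\x+\vc^\top\z\ge\gamma$ that is valid for $\cC$ is valid for $\cP$. Necessarily $\alpha\ge0$. Increasing $\alpha$ preserves validity for $\cC$, so by taking a limit and scaling we may assume $\alpha=1$. Fix $(\bar\tau,\bar\x,\bar\z)\in\cP$ with its auxiliary variables, and relabel so that \eqref{eq:level} holds.

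Let $\x^k$ minimize $\x^\top\bQ\x-2\va^\top\x$ over $\cX(\gz^k)$. By \eqref{eq:kkt}, we may define $G_k:=\va^\top\x^k=(\x^k)^\top\bQ\x^k$, and the minimum value is $-G_k$. The cones $\cX(\gz^k)$ are nested, so $0\le G_0\le\dots\le G_m$. If $\gz^k\in\cZ$, validity along the ray through $\x^k$ gives
\[
\sqrt{\sigma^2+t^2G_k}-tG_k+\vc^\top\gz^k\ge\gamma\qquad\text{for all }t\ge0.
\]
Taking $k=m$ and $t\to\infty$ shows that $G_m\le1$. Thus $s_k:=\sqrt{1-G_k}$ is well defined and nonincreasing in $k$. Taking $t=\sigma/s_k$, or $t\to\infty$ if $s_k=0$, gives $\sigma s_k+\vc^\top\gz^k\ge\gamma$ whenever $\gz^k\in\cZ$. Averaging with the weights in \eqref{eq:level} yields
\begin{align}\label{eq:conic:avg}
\sigma\hat s(\bar\z)+\vc^\top\bar\z\ge\gamma.
\end{align}

All slopes of $\hat s$ are nonpositive, so
\[
f(\x,\z):=\x^\top\bQ\x-2\va^\top\x+1-\hat s(\z)^2
\]
is a submodular quadratic. Its chain values are $v_k=-G_k+1-s_k^2=0$. By Proposition~\ref{prop:identity},
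\[
0\le f[\bW]=\langle\bQ,\bX\rangle-2\va^\top\bar\x+\bar\tau-\hat s^2[\bW].
\]
Next, evaluate the quadratic form of the bordered matrix at the vector $(s_0,\zero,\nabla\hat s,-\sigma)$. This gives
\[
0\le\hat s^2[\bW]-2\sigma\hat s(\bar\z)+\sigma^2\theta.
\]
Adding the last two inequalities and using $\sigma^2\theta+\langle\bQ,\bX\rangle\le\bar\tau$, we obtain $\bar\tau-\va^\top\bar\x\ge\sigma\hat s(\bar\z)$. Together with \eqref{eq:conic:avg}, this is the required inequality.
\end{proof}

\subsection{Nonnegative data}

In the graph estimation problem, nonnegative observations give $\va\ge\zero$. If the formulation is allowed to depend on $\va$, the semidefinite constraint can then be removed.

\begin{assumption}\label{asmp:lp}
We are in the standard case, $\bQ$ is Stieltjes, and $\va\ge\zero$.
\end{assumption}

\begin{theorem}\label{thm:lp}
Under Assumption~\ref{asmp:lp}, for every $\vc\in\R^d$, problem \eqref{eq:problem} has the same optimal value as the linear program
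\begin{align}\label{eq:lp}
\min_{\x,\z,\bU}\left\{\vc^\top\z-\va^\top\x:~\z\in\relx(\cZ),~\bQ\bU\le\va\z^\top,~\bU\le\x\ones^\top,~\diag(\bU)=\x\right\}.
\end{align}
If $\bar\z$ is part of an optimal solution of \eqref{eq:lp}, then $\lceil\bar\z\rceil$ is part of an optimal solution of \eqref{eq:problem}. Both statements remain true if $\R^d_+$ is replaced by $\R^d$ in \eqref{eq:problem}.
\end{theorem}

These are the instances that \cite{ag-m} solves by general submodular minimization, and for which \cite{lagk} proves exactness of a semidefinite relaxation with polymatroid inequalities for all permutations. The program \eqref{eq:lp} has $O(d^2)$ variables and constraints and needs no separation routine.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Replacing $\x$ by $|\x|$ does not increase the objective of \eqref{eq:problem}, so the sign constraints do not affect the optimal value for any fixed $\z$. We keep them.

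Fix $\z\in\{0,1\}^d$, let $\x$ be the corresponding minimizer, and put $\vr=\va-\bQ\x$. If $x_i>0$, then $r_i=0$. If $x_i=0$, then $r_i\ge a_i\ge0$. Thus $\bQ\x\le\va$ and $\x^\top\bQ\x-2\va^\top\x=-\va^\top\x$. For $\z\in\cZ$, the point $(\x,\z,\x\z^\top)$ is therefore feasible in \eqref{eq:lp} with the same objective value.

Conversely, let $(\bar\x,\bar\z,\bU)$ be feasible in \eqref{eq:lp}, and relabel so that \eqref{eq:level} holds. Consider the chain of minimizers for the objective of \eqref{eq:problem}. We have $\x^0=\zero$. The previous paragraph gives $\vr^d\ge\zero$, and \eqref{eq:kkt} gives $\vr^d\le\zero$. Hence $\va=\bQ\x^d=\sum_k\bQ\gd^k$.

By Lemma~\ref{lem:chain}(iii), the vector $\bQ\gd^k=-\g^k$ is nonpositive outside coordinate $k$. The vector $\bar\x-\bU\e_k$ is nonnegative and vanishes in coordinate $k$. Using also $\gd^k\ge\zero$ and $\bQ\bU\e_k\le\bar z_k\va$, we get
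\[
\va^\top\bar\x=\sum_{k\in[d]}\bar\x^\top\bQ\gd^k\le\sum_{k\in[d]}(\bQ\bU\e_k)^\top\gd^k\le\sum_{k\in[d]}\bar z_k\,\va^\top\gd^k=\sum_{k=0}^d\lambda_k\,\va^\top\x^k.
\]
So the objective value in \eqref{eq:lp} is at least $\sum_k\lambda_k(\vc^\top\gz^k-\va^\top\x^k)=\sum_k\lambda_kv_k$. By \eqref{eq:level}, this is at least the optimal value of \eqref{eq:problem}. At an optimal solution equality holds, so every $\gz^k$ with $\lambda_k>0$ is optimal, including $\lceil\bar\z\rceil$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $\cS$ is the set \eqref{eq:S}, but $\bQ\succ0$ and the nonempty set $\cZ\subseteq\{0,1\}^d$ are arbitrary. A \emph{semidefinite lift of size $N$} represents a convex set as a linear image of an affine section of the cone of $N\times N$ positive semidefinite matrices. Linear inequalities count as diagonal blocks, so Theorem~\ref{thm:hull} gives lifts of size $O(d^2)$ in the standard case. Hyperplane sections and linear images do not increase the size of a lift.

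\begin{theorem}\label{thm:lower}
There is a constant $c_0>0$ with the following property. For infinitely many $d$, each of the classes below contains an instance for which every semidefinite lift of $\cl\conv(\cS)$ has size at least $2^{c_0d^{1/13}}$.
\begin{enumerate}[label=(\roman*)]
\item $\cZ=\{0,1\}^d$, and $\bQ\succ0$ has exactly one positive entry above the diagonal.
\item $\cZ=\{0,1\}^d$ and $\bQ=\bI+\ones\ones^\top$.
\item $\cZ=\{\z\in\{0,1\}^d:\ones^\top\z\le\kappa\}$ for some integer $\kappa$, and $\bQ$ is Stieltjes.
\end{enumerate}
Moreover, problem \eqref{eq:problem} is NP-hard in class (i). All statements remain true if $\R^d_+$ is replaced by $\R^d$.
\end{theorem}

Part (i) shows that the sign condition in Theorem~\ref{thm:hull} cannot be relaxed in even one entry. Part (ii) shows that the compact separable and rank-one hulls of \cite{skk} cannot in general be merged into a compact hull of their sum. Part (iii) separates cardinality constraints from hierarchy constraints. The size bounds do not rely on any complexity assumption.

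Parts (ii) and (iii) adapt familiar reductions to knapsack and stable set polytopes \cite{fiorini,pv}, and we prove them in Appendix~\ref{app}. Part (i) needs a new construction. Its use of geometrically growing weights is in the spirit of \cite{carstensen,matsui}.

We rely on the theorem of Lee, Raghavendra and Steurer \cite[Theorem~1.1]{lrs}: there is $\alpha>0$ such that, for all $q\geq 1$, every semidefinite lift of the correlation polytope
\[
\mathrm{COR}_q:=\conv\{\bm\xi\bm\xi^\top:\bm\xi\in\{0,1\}^q\}
\]
has size at least $2^{\alpha q^{2/13}}$.

We encode this polytope by set partitioning equations. Consider the $2q^2$ partial assignments that give binary values to one or two elements of $[q]$, and introduce a variable $u_\pi$ for each such assignment $\pi$. For $\bm\xi\in\{0,1\}^q$, let $\vu(\bm\xi)$ be the incidence vector of the assignments that agree with $\bm\xi$. Write $\bE_q\vu=\ones$ for the system
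\[
u_{(i\mapsto0)}+u_{(i\mapsto1)}=1,\qquad
u_{(i\mapsto1-\beta)}+u_{(i\mapsto\beta,\,j\mapsto0)}+u_{(i\mapsto\beta,\,j\mapsto1)}=1,
\]
where $i\ne j$ range over $[q]$ and $\beta$ over $\{0,1\}$. In a binary solution, the first equations select a vector $\bm\xi$. The others then force the selected assignment on each pair to be the restriction of $\bm\xi$. So the binary solutions are exactly the vectors $\vu(\bm\xi)$. Their coordinates include $\xi_i$ and $\xi_i\xi_j$, so their convex hull maps linearly onto $\mathrm{COR}_q$.

\begin{lemma}\label{lem:face}
Let $\ell$ be affine, and suppose that $\Phi(\x,\z)=\x^\top\bQ\x+\ell(\x,\z)$ is nonnegative at all feasible $(\x,\z)$. If a linear map sends the feasible zeros of $\Phi$ onto $\{\vu(\bm\xi):\bm\xi\in\{0,1\}^q\}$, then every semidefinite lift of $\cl\conv(\cS)$ has size at least $2^{\alpha q^{2/13}}$.
\end{lemma}

\begin{proof}
The set $\cS$ is a union of finitely many nonempty closed convex sets, one for each $\z\in\cZ$. As $\bQ\succ0$, they all have the recession cone $\R_+\times\{\zero\}\times\{\zero\}$. Hence $\conv(\cS)$ is closed \cite[Corollary~9.8.1]{rock}. The inequality $\tau+\ell(\x,\z)\ge0$ is valid for $\cS$. The face of $\conv(\cS)$ that it defines is the convex hull of the points $(\x^\top\bQ\x,\x,\z)\in\cS$ with $\Phi(\x,\z)=0$. This face maps linearly onto $\mathrm{COR}_q$.
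\end{proof}

The next proposition uses one positive entry to force two binary vectors to be complementary. This is enough to express any set partitioning system.

\begin{proposition}\label{prop:one}
Given $\bE\in\{0,1\}^{\rho\times n}$ with $\rho,n\ge1$, let $d=2n+2$. One can construct in polynomial time an affine function $\ell$ and a matrix $\bQ\succ0$ with exactly one positive entry above the diagonal such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The function $\Phi=\x^\top\bQ\x+\ell(\x,\z)$ is nonnegative on the set of all $(\x,\z)\in\R^d\times\{0,1\}^d$ with $x_i(1-z_i)=0$ for every $i$.
\item The zeros of $\Phi$ in this set satisfy $\x\ge\zero$, and they project onto $\{\vu\in\{0,1\}^n:\bE\vu=\ones\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w_i:=\rho\,10^i$ for $i\in[n]$, and define
\[
\omega:=\ones^\top\w,\qquad\Lambda:=4\|\w\|^2,\qquad K:=7n\Lambda^2,\qquad H(\bm t):=4\sum_{i\in[n]}w_i^2t_i^2-3(\w^\top\bm t)^2.
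\]
The matrix of the quadratic form $H$ has spectral norm at most $\Lambda$. If $\bm t\in\{-1,0,1\}^n$ is nonzero and $j$ is its last nonzero coordinate, then $|\w^\top\bm t|\le\frac{10}{9}w_j$, and so
\begin{align}\label{eq:H}
H(\bm t)\ge\left(4-\tfrac{300}{81}\right)w_j^2\ge1.
\end{align}

Split the variables as $\x=(\vu,\vv,\y)\in\R^n\times\R^n\times\R^2$ and $\z=(\z^u,\z^v,\z^y)$. Let
\[
\vb:=\begin{bmatrix}\w^\top\vu\\ \w^\top\vv\end{bmatrix},\qquad
\bG:=\begin{bmatrix}2&-1\\-1&2\end{bmatrix},\qquad
D:=\|\vu-\z^u\|^2+\|\vv-\z^v\|^2,
\]
and define
\begin{align*}
\Phi:={}&(\y-\omega\ones-\bG\vb)^\top\bG^{-1}(\y-\omega\ones-\bG\vb)+\|\bE\vu-\ones\|^2+(2-\ones^\top\z^y)\\
&+H(\vu+\vv-\ones)+KD.
\end{align*}
The indicator constraints give $(x_i-z_i)^2=x_i^2-2x_i+z_i$. Hence, on the feasible set, $\Phi$ is the sum of an affine function $\ell$ and
\[
\x^\top\bQ\x:=(\y-\bG\vb)^\top\bG^{-1}(\y-\bG\vb)+\|\bE\vu\|^2+H(\vu+\vv)+K(\|\vu\|^2+\|\vv\|^2).
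\]
All coefficients are rational and have polynomial bit size. Since $H(\vu+\vv)\ge-2\Lambda(\|\vu\|^2+\|\vv\|^2)$, $K>2\Lambda$ and $\bG\succ0$, we have $\bQ\succ0$.

\emph{The sign pattern.} The first summand of $\x^\top\bQ\x$ equals $\y^\top\bG^{-1}\y-2\y^\top\vb+\vb^\top\bG\vb$. For $i\ne j$, the off-diagonal entries of $\bQ$ are therefore
\begin{gather*}
Q_{u_iu_j}=(\bE^\top\bE)_{ij}-w_iw_j,\qquad Q_{v_iv_j}=-w_iw_j,\qquad Q_{u_iv_j}=-4w_iw_j,\qquad Q_{u_iv_i}=0,\\
Q_{y_1u_i}=Q_{y_2v_i}=-w_i,\qquad Q_{y_1v_i}=Q_{y_2u_i}=0,\qquad Q_{y_1y_2}=\tfrac13.
\end{gather*}
As $(\bE^\top\bE)_{ij}\le\rho<w_iw_j$, only the last entry is positive.

\emph{The zeros.} Put $\bm t:=\z^u+\z^v-\ones\in\{-1,0,1\}^n$ and $\bm\eta:=(\vu-\z^u)+(\vv-\z^v)$. Then $\vu+\vv-\ones=\bm t+\bm\eta$ and $\|\bm\eta\|^2\le2D$. If $\bm t=\zero$, then $H(\bm t+\bm\eta)\ge-2\Lambda D$. If $\bm t\ne\zero$, then \eqref{eq:H} gives
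\[
H(\bm t+\bm\eta)\ge1-2\Lambda\sqrt n\,\|\bm\eta\|-\Lambda\|\bm\eta\|^2\ge\tfrac12-(2n\Lambda^2+\Lambda)\|\bm\eta\|^2\ge\tfrac12-6n\Lambda^2D.
\]
By the choice of $K$, the second line of $\Phi$ is nonnegative, and it vanishes exactly when $\bm t=\zero$ and $D=0$. Each term in the first line is also nonnegative. This proves (a), and it shows that $\Phi=0$ if and only if
\[
\vu=\z^u,\qquad\vv=\z^v=\ones-\vu,\qquad\bE\vu=\ones,\qquad\z^y=\ones,\qquad\y=\omega\ones+\bG\vb.
\]
Every binary solution of $\bE\vu=\ones$ extends to such a point. At these points $\zero\le\vb\le\omega\ones$, so $\y\ge\zero$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Apply Proposition~\ref{prop:one} to $\bE_q$, so that $d=4q^2+2$, and then apply Lemma~\ref{lem:face}. For a general matrix $\bE$, the minimum of $\Phi$ is attained because $\bQ\succ0$. It is zero if and only if $\bE\vu=\ones$ has a binary solution, which is the NP-complete exact cover problem \cite{karp}. By (a) and (b), both arguments apply with or without the constraints $\x\ge\zero$.
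\end{proof}

Theorem~\ref{thm:lower} does not cover a Stieltjes matrix whose indicator-controlled variables are free in sign, with $\cZ=\{0,1\}^d$. Linear optimization over that set takes polynomial time \cite{hgp}. Whether its convex hull always has a semidefinite lift of polynomial size remains open.

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $d=2q^2$, and let $\rho$ be the number of rows of $\bE_q$. Put $\bm p:=(4,4^2,\dots,4^\rho)$, $\w:=\bE_q^\top\bm p$ and $\beta:=\ones^\top\bm p$. Each row of $\bE_q$ has at most three ones, so $\bE_q\z\in\{0,1,2,3\}^\rho$ for binary $\z$. By uniqueness of base-four expansions, $\w^\top\z=\beta$ if and only if $\bE_q\z=\ones$. On the feasible set,
\begin{align*}
\Phi&:=\sum_{i\in[d]}(x_i-w_iz_i)^2+(\ones^\top\x-\beta)^2\\
&\phantom{:}=\x^\top(\bI+\ones\ones^\top)\x-2(\w+\beta\ones)^\top\x+\sum_{i\in[d]}w_i^2z_i+\beta^2.
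\end{align*}
This function is nonnegative. It vanishes exactly when $x_i=w_iz_i$ for all $i$ and $\bE_q\z=\ones$, and these points satisfy $\x\ge\zero$. Lemma~\ref{lem:face} now applies, with or without the sign constraints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $d=2q^2$ and $\kappa=q(q+1)/2$. Form a graph on the $d$ partial assignments by joining two distinct assignments when they agree on their common domain. There are $\kappa$ possible domains, and a clique contains at most one assignment with each domain. Hence the incidence vectors of the cliques of size $\kappa$ are exactly the vectors $\vu(\bm\xi)$.

Let $\bA$ be the adjacency matrix of this graph, and let $\bar\bA:=\ones\ones^\top-\bI-\bA$ be that of its complement. The matrix $\bQ:=(\kappa+d)\bI-\bA$ is Stieltjes by strict diagonal dominance. On the feasible set,
\begin{align*}
\Phi&:=\x^\top\bQ\x-2(d+1)\ones^\top\x+d\,\ones^\top\z+\kappa\\
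&\phantom{:}=\big(\kappa\|\x\|^2-(\ones^\top\x)^2\big)+\x^\top\bar\bA\x+(d+1)\|\x-\z\|^2+(\kappa-\ones^\top\z).
\end{align*}
For $\x\ge\zero$, all four terms are nonnegative. For the first term, this is the Cauchy--Schwarz inequality on a support of size at most $\kappa$. The four terms vanish together exactly when $\x=\z$ is the incidence vector of a clique of size $\kappa$.

If $\x$ has a negative entry, the first expression for $\Phi$ shows that $\Phi(\x,\z)>\Phi(|\x|,\z)\ge0$. So $\Phi$ is nonnegative and has the same zeros with or without the sign constraints, and Lemma~\ref{lem:face} completes the proof.
\end{proof}

\end{document}
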